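\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}

\title{On smooth models for nonsingular transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_0$ be an ergodic nonsingular transformation of type $II_\infty$ or $III$. We show that $T_0$ is orbit equivalent to a transformation which is not isomorphic to any $C^{1+\alpha}$ diffeomorphism of a compact manifold equipped with an absolutely continuous measure. Uniformly $C^{1+\alpha}$ diffeomorphisms of non-compact manifolds, and translations of homogeneous spaces of infinite volume, are excluded as well. The same conclusion holds for the generic nonsingular transformation, and for the generic transformation preserving an infinite measure.
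\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 37A40; Secondary 37A20, 37C40.\\
{\bf Keywords :} Smooth realisation, Nonsingular transformations, Infinite invariant measures.

\section{Introduction}

Deciding which abstract dynamical systems can be represented by diffeomorphisms is an old problem, usually traced to von Neumann. We refer to \cite{AK}, \cite{KT} and \cite{FW} for its history. In its classical form, it asks whether an ergodic probability preserving transformation of finite entropy is isomorphic to a volume preserving diffeomorphism of a compact manifold. A negative answer was obtained recently by OpenAI (\cite{OpenAI}): there is an ergodic transformation of zero entropy which is not isomorphic to any $C^\infty$ diffeomorphism of a compact manifold preserving a smooth, strictly positive probability density.

A diffeomorphism need not preserve a volume, but it always preserves the class of the volume. Hence the problem makes sense for every nonsingular transformation. Danilenko and Silva describe this nonsingular counterpart as `almost unexplored' (Section 7 of \cite{DS}). The new cases are the transformations of type $II_\infty$, which preserve an infinite $\sigma$-finite measure in the given class, and those of type $III$, which preserve no $\sigma$-finite measure in it. The known results on these types point towards flexibility.
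\begin{enumerate}
\item[(1)] Katznelson (\cite{Katznelson}) realised the orbit equivalence class of every product odometer by a $C^\infty$ diffeomorphism of the circle. Hawkins (\cite{Hawkins}) realised every type $III_\lambda$ on every connected manifold of dimension at least three, and Kosloff (\cite{Kosloff}) constructed $C^1$ Anosov diffeomorphisms of type $III_1$.
\item[(2)] There is no entropy restriction. By Krengel's theorem (\cite{Krengel}), every ergodic transformation of these types has a finite generator. Thus, it lives on a horseshoe if singular measures are allowed. Hochman (\cite{Hochman}) found an obstruction for infinite measure preserving actions of $\bbz^2$, but it applies to all Borel measures, and so has no analogue for a single transformation.
\end{enumerate}
This leaves the following questions.
\begin{enumerate}
\item[(1)] Does every conservative, ergodic, infinite measure preserving transformation have a smooth model with an absolutely continuous measure?
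\item[(2)] Does every ergodic transformation of type $III$ have such a model?
\item[(3)] Does at least the generic transformation of either kind have one?
\end{enumerate}
We answer all three in the negative. Since infinite measures arise naturally on non-compact manifolds, we allow these too. By a \emph{smooth system}, we mean a diffeomorphism $f$ of a finite dimensional manifold $M$, together with a quasi-invariant measure that is absolutely continuous w.r.t. the volume, in any of the following three situations. Here, $\alpha>0$ is arbitrary.
\begin{enumerate}
\item[(S1)] $M$ is compact, possibly with boundary, and $f$ is $C^{1+\alpha}$.
\item[(S2)] $M$ is Riemannian with positive injectivity radius, and the maps $\exp_{f(x)}^{-1}\circ f\circ \exp_x$, $x\in M$, are defined on balls of a fixed radius with uniformly bounded $C^{1+\alpha}$ norms.
\item[(S3)] $M=G/\Gamma$, where $\Gamma$ is a discrete subgroup of a Lie group $G$, and $f$ is a translation.
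\end{enumerate}
For instance, (S2) contains the diffeomorphisms of $\bbr^d$ with bounded first and second derivatives, and the lifts of $C^{1+\alpha}$ diffeomorphisms of closed manifolds to covering spaces. No regularity is required of the density of the measure.

We say that $(X,\mu,T)$ is a \emph{factor} of $(\widetilde X,\widetilde\mu,\widetilde T)$ if, for suitable probability measures $\mu$ and $\widetilde\mu$ in the two classes, there is a measure preserving map $\pi:\widetilde X\to X$ such that
\[
\pi\circ \widetilde T=T\circ\pi \quad\textrm{and}\quad \frac{d(\widetilde\mu\circ \widetilde T)}{d\widetilde\mu}=\frac{d(\mu\circ T)}{d\mu}\circ\pi .
\]
In that case, $\mu$ can be any probability measure in its class. Isomorphisms, and the usual factor maps between $\sigma$-finite measure preserving systems, are of this form. We prove the following two theorems.

\begin{thm}
\label{main}
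Let $T_0$ be an ergodic nonsingular transformation of type $II_\infty$ or $III$. There exists a transformation $T$, orbit equivalent to $T_0$, which is not a factor of any smooth system. In the type $II_\infty$ case, $T$ can be chosen to be of rank one.
\end{thm}

In particular, there are examples of every type $III_\lambda$, $\lambda\in[0,1]$, and with every associated flow that occurs in type $III$.

\begin{thm}
\label{main1}
Let $\mathbb{G}$ be either the group of nonsingular transformations of $\bbr$, or the group of Lebesgue measure preserving transformations of $\bbr$, with the weak topology. The elements of $\mathbb{G}$ that are factors of smooth systems form a meagre set.
\end{thm}

The H\"older continuity of the derivative is used in the proof, and we make no claim about $C^1$ models.

The closest earlier work is \cite{OpenAI}. There, the past and the future of a smooth orbit are shown to be nearly independent, at suitable dyadic scales, once a small amount of information is given. This is then played against bilinear constraints over a finite field. We use the same opposition, but two steps of that argument are not available here. First, its estimates come from the stationarity of the derivative cocycle under the invariant probability, and we have no such probability. Secondly, it recovers most of a symbolic name from a nearby orbit. In our setting, an isomorphism is controlled only on a set that orbits visit very rarely, and in between the model may imitate such visits as often as it likes. So the name cannot be decoded.

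We deal with the first point by a packing estimate along a single finite orbit. For the second, we write a codeword into the \emph{times} of the visits. A smooth model reveals a fixed positive amount of information per letter, although this is a vanishing fraction of the entropy of the letter. We follow this information through all the scales, and show that almost none of it is lost. At the top scale, it exceeds the entropy of the whole codeword.

In Section 2, we reduce smoothness to a condition on the returns to one set. In Section 3, we define the codes. In Section 4, we prove that a smooth system can carry only finitely many of them. The examples are constructed in Section 5, where both theorems are proved.

\textit{Convention:} Measure spaces are standard and non-atomic, and transformations are invertible. Logarithms are natural unless a base is shown. We write $\Ent$ for Shannon entropy, $\Inf$ for mutual information, and $\|\cdot\|$ for the total variation norm of a measure. For a subset $E$ of a Euclidean space, $|E|$ is its Lebesgue outer measure in that space. Intervals of time consist of integers, and $|I|$ is then the length of $I$.

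\section{A reduction}

We only need to know how a smooth system behaves when it returns to a compact set.

\begin{dfn}
A nonsingular transformation $T$ of a probability space $(X,\mu)$ is called \emph{tempered} if the following holds. For every $\delta>0$, there exist a Borel set $\Omega$ with $\mu(\Omega)>1-\delta$, a Borel injection of $\Omega$ into some cube $[0,1]^d$, through which we regard $\Omega$ as a subset of $\bbr^d$, and constants $\alpha\in(0,1]$, $\lambda\geq 1$ such that
\begin{enumerate}
\item[(1)] $\mu|_\Omega$ is absolutely continuous w.r.t. the Lebesgue measure, and
\item[(2)] for $t\geq 1$ and $x\in\Omega\cap T^{-t}\Omega$, there is a $C^1$ map $g:B(x,e^{-\lambda t})\to\bbr^d$ which agrees with $T^t$ on $B(x,e^{-\lambda t})\cap\Omega\cap T^{-t}\Omega$, and which satisfies
\[
\|Dg(v)\|\leq e^{\lambda t},\qquad \|Dg(v)-Dg(v')\|\leq e^{\lambda t}|v-v'|^{\alpha}.
\]
\end{enumerate}
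\end{dfn}

This property depends only on the class of $\mu$. Conditions (1) and (2) pass to Borel subsets of $\Omega$.

\begin{ppsn}
\label{smooth is tempered}
Every smooth system is tempered.
\end{ppsn}
\noindent\textit{Proof.} Let $\Omega$ be a finite disjoint union of compact sets, each contained in a chart of the interior of $M$, such that $\mu(\Omega)>1-\delta$. Rescale and translate the charts so that these compact sets have disjoint images in $[0,1]^d$. Then (1) holds.

In cases (S1) and (S2), there are charts along any orbit in which every step of $f$ is defined on a ball of a fixed radius $\rho$, and has $C^{1+\alpha}$ norm at most a fixed $c\geq 1$. (At the boundary, extend the local expressions of $f$ from half balls to balls.) By the chain rule, the composition of $t$ steps is defined on a ball of radius $\rho c^{-t}$. Its derivative has norm at most $c^t$, and H\"older constant at most $tc^{2t}$. In case (S3), if $f$ is the translation by $a$, then $f^t(\exp(v)x)=\exp(Ad(a)^tv)f^t(x)$. Thus, $f^t$ is linear in exponential charts, with norm at most $\|Ad(a)\|^t$.

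If $x$ and $f^t(x)$ lie in the compact set $\Omega$, passing to the chosen charts at the two ends changes these bounds to other exponential bounds. Hence, (2) holds for large $\lambda$. \hfill $\Box$

\medskip
Let $T$ be tempered, and let $\Omega$ be as in the definition. If $x$ is a Lebesgue density point of $\Omega\cap T^{-t}\Omega$, the matrix $Dg(x)$ does not depend on the choice of $g$. We denote it by $DT^t(x)$, and we let $DT^0(x)$ be the identity. Discard an invariant null set, so that every remaining point of each set $\Omega\cap T^{-s}\Omega\cap T^{-s-t}\Omega$, $s,t\geq 0$, is a density point of that set. At such points, the chain rule gives
\begin{equation}
\label{cocycle}
DT^{s+t}(x)=DT^t(T^sx)DT^s(x).
\end{equation}
If $x,y,y'\in\Omega\cap T^{-t}\Omega$, and $y,y'$ are within a distance $\rho<e^{-\lambda t}$ of $x$, then
\begin{align}
\label{lipschitz}
|T^ty-T^ty'|&\leq e^{\lambda t}|y-y'|,\\
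\label{linearisation}
|T^ty-T^ty'-DT^t(x)(y-y')|&\leq e^{\lambda t}\rho^\alpha|y-y'|.
\end{align}

We also need a fact from linear algebra. For a $d\times d$ matrix $A$ with singular values $\sigma_1,\dots,\sigma_d$, set
\[
\varphi(A):=\sum_{i=1}^d\log^+\sigma_i=\max_{0\leq k\leq d}\log\|\wedge^kA\|.
\]
Note that $\varphi\geq 0$ and $\varphi(AB)\leq\varphi(A)+\varphi(B)$.

\begin{lmma}
\label{blocks}
Let $\gamma>0$, and let $A_0,\dots,A_{K-1}$ be real $d\times d$ matrices, none of which has a singular value in $[e^{-2\gamma},e^{2\gamma}]$. Suppose that
\[
\sum_{j=0}^{K-1}\varphi(A_j)\leq\varphi(A_{K-1}\cdots A_0)+\gamma.
\]
Then, all the $A_j$ have the same number $k$ of singular values greater than $1$. Moreover, there are $k$-dimensional subspaces $E_0,\dots,E_K$ such that, as a map from $E_j\oplus E_j^\perp$ to $E_{j+1}\oplus E_{j+1}^\perp$,
\[
A_j=\begin{bmatrix}U_j&R_j\\0&S_j\end{bmatrix},\qquad \|U_j^{-1}R_j\|\leq de^{\gamma},\quad \|U_j^{-1}\|\leq de^{-\gamma},\quad\|S_j\|\leq de^{-\gamma}.
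\]
\end{lmma}
\noindent\textit{Proof.} Let $E_0$ be spanned by the right singular vectors of the product whose singular values exceed $1$. Set $k:=\dim E_0$ and $E_{j+1}:=A_jE_j$. This gives the block form, with $U_j$ invertible. Compute determinants in orthonormal bases, the empty determinant being $1$. The numbers $\log|\det U_j|\leq\varphi(A_j)$ add up to $\varphi(A_{K-1}\cdots A_0)$. Hence, $\log|\det U_j|\geq\varphi(A_j)-\gamma$ for every $j$.

Suppose that $A_j$ has $k_j$ singular values greater than $1$. For $k'\neq k_j$, we have $\log\|\wedge^{k'}A_j\|\leq\varphi(A_j)-2\gamma$. Therefore, $k_j=k$. It follows that the minors of $A_j$ of size $k$ are at most $e^\gamma|\det U_j|$ in modulus, and those of size $k\pm1$ are at most $e^{-\gamma}|\det U_j|$. Up to sign, the entries of $U_j^{-1}R_j$, $U_j^{-1}$ and $S_j$ are minors of size $k$, $k-1$ and $k+1$ respectively, divided by $\det U_j$. The bounds follow. \hfill $\Box$

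\section{A family of codes}

Let $q$ be a power of $2$, and let $r\geq 1$. Set
\begin{gather*}
G:=\bbf_q^{2r+1},\qquad \Pi:=\{(u,v,u\cdot v):u,v\in\bbf_q^r\},\\
\cle:=\{(y,y')\in G\times G:y'-y\in\Pi\}.
\end{gather*}
The two ends of a uniformly chosen element of $\cle$ are uniform on $G$, and their mutual information is $\log q$. The next lemma says that removing it by conditioning is expensive. This phenomenon goes back to G\'acs and K\"orner (\cite{GK}). For finite geometries and expanders, see \cite{Muchnik} and \cite{MR}. The proof below uses the Stein--Tomas interpolation argument over finite fields (cf. \cite{MT}).

\begin{lmma}
\label{expander}
Let $(Y,Y')$ be a random element of $\cle$, with any distribution, and let $W$ be a random variable with finitely many values. Then,
\[
\Inf(Y;Y'|W)\geq\log\frac q2-\frac{2\log\#G-\Ent(Y|W)-\Ent(Y'|W)}{2r+2}.
\]
\end{lmma}
\noindent\textit{Proof.} By averaging over the values of $W$, we can assume that $W$ is constant. Equip $G$ with the uniform probability. For $g:G\to\mathbb{C}$, let $\mathcal{A}g(y)$ be the mean of $g$ over $y+\Pi$ minus the mean of $g$ over $G$.

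Let $\chi$ be a non-trivial additive character of $\bbf_q$, and let $(a,a',c)\in G$ be non-zero. The mean of $\chi(a\cdot u+a'\cdot v+c\,u\cdot v)$ over $u,v$ is zero if $c=0$. If $c\neq0$, only $v=-a/c$ contributes, and the mean has modulus $q^{-r}$. Thus, $\|\mathcal{A}\|_{L^2\to L^2}\leq q^{-r}$. The kernel of $\mathcal{A}$ is bounded by $q$, so $\|\mathcal{A}\|_{L^1\to L^\infty}\leq q$. By the Riesz--Thorin theorem, $\|\mathcal{A}\|_{L^p\to L^{p'}}\leq1$ for $p=\frac{2r+2}{2r+1}$. Consequently, for $g,g'\geq0$ with $\|g\|_p=\|g'\|_p=1$,
\[
\sum_{(y,y')\in\cle}g(y)g'(y')\leq 2\,\#\cle=\frac{2(\#G)^2}{q}.
\]
Take $g^p$ and $(g')^p$ to be the densities of $Y$ and $Y'$. Set $\delta:=2\log\#G-\Ent(Y)-\Ent(Y')$. Jensen's inequality gives
\[
\frac{\delta}{p}+\Ent(Y,Y')=\bbe\log\big(g(Y)g'(Y')\big)+\Ent(Y,Y')\leq\log\frac{2(\#G)^2}{q}.
\]
Since $\Ent(Y,Y')=2\log\#G-\delta-\Inf(Y;Y')$, the result follows. \hfill $\Box$

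\medskip
Let $h\geq4$ be a power of $2$. All our parameters are functions of $h$:
\begin{equation}
\label{parameters}
\begin{gathered}
K:=h^3,\qquad r:=K^7,\qquad m:=rh,\\
b:=h^2(2r+1)^m,\qquad N:=2^mb,\qquad L:=Nh.
\end{gathered}
\end{equation}
For $0\leq i\leq m$, we define a set $\clc_i$ of words of length $2^ib$ in the alphabet $\{0,\dots,\frac h2-1\}$. Let $\clc_0$ consist of all the words of length $b$. For $i<m$, let $q_i$ be given by
\[
\log_2q_i=h^2(4r+1)^i(2r+1)^{m-i-1}\log_2(h/2).
\]
Suppose that $\clc_i$ is defined and has $q_i^{2r+1}$ elements, as is the case for $i=0$. Identify $\clc_i$ with $\bbf_{q_i}^{2r+1}$ by any bijection, and let $\clc_{i+1}$ be the set of concatenations $yy'$ with $(y,y')\in\cle$. Then, $\#\clc_{i+1}=q_i^{4r+1}$, and the induction continues. Both halves of a uniform element of $\clc_{i+1}$ are uniform on $\clc_i$. Observe that
\begin{gather}
\label{one step}
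\log\#\clc_{i+1}=2\log\#\clc_i-\log q_i,\qquad \log q_i\leq\frac{2^ibh}{r},\\
\label{small rate}
\log\#\clc_m=N\Big(1-\frac1{4r+2}\Big)^m\log\frac h2\leq Ne^{-h/6}\log h.
\end{gather}

\begin{dfn}
\label{coded}
Let $T$ be a nonsingular transformation of a probability space $(X,\mu)$, and let $X=B_0\sqcup B_1$ be a Borel partition. We say that $T$ is \emph{$h$-coded}, relative to $(\mu,B_0,B_1)$, if there are jointly distributed random variables
\[
x\in X,\qquad Y=(Y_0,\dots,Y_{N-1})\in\clc_m,\qquad p_0,p_1\in\{0,\dots,\tfrac h4-1\}
\]
such that
\begin{enumerate}
\item[(1)] the law of $x$ is absolutely continuous w.r.t. $\mu$, and $Y$ is uniform on $\clc_m$, and
\item[(2)] for $i=0,1$, the measure
\[
\nu_i(E):=\frac1N\sum_{n=0}^{N-1}\bbp\big(T^{nh+Y_n+p_i}x\in E\big)
\]
satisfies $\|(\nu_i-5\mu|_{B_i})^+\|<10^{-3}$.
\end{enumerate}
\end{dfn}

Thus, time is cut into $N$ slots of length $h$. In most slots, the orbit visits $B_0$ and $B_1$ at times which are shifted by the corresponding letter of $Y$.

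Recall that the weak topology is the coarsest one for which $T\mapsto T_*\nu$ is norm continuous for every finite measure $\nu\ll\mu$. It makes both groups in Thm. \ref{main1} Polish groups.

\begin{lmma}
\label{permanence}
Fix $h$ and $(\mu,B_0,B_1)$.
\begin{enumerate}
\item[(1)] The set of $h$-coded transformations is weakly open.
\item[(2)] If $T$ is $h$-coded, and is a factor of $(\widetilde X,\widetilde\mu,\widetilde T)$ via $\pi$, then $\widetilde T$ is $h$-coded relative to $(\widetilde\mu,\pi^{-1}B_0,\pi^{-1}B_1)$.
\end{enumerate}
\end{lmma}
\noindent\textit{Proof.} Split according to the value of $(Y,p_0,p_1)$. This writes $\nu_i$ as a finite sum of measures $T^t_*(g\mu)$ with $g\in L^1(\mu)$, and $(1)$ follows. For $(2)$, given $(x,Y,p_0,p_1)$, choose $\widetilde x$ according to the conditional measure of $\widetilde\mu$ on $\pi^{-1}(x)$. This replaces $g\mu$ by $(g\circ\pi)\widetilde\mu$. By the condition on the Radon--Nikodym derivatives, the density of $\widetilde T^t_*((g\circ\pi)\widetilde\mu)$ is the density of $T^t_*(g\mu)$ composed with $\pi$. Hence, the norms in Definition \ref{coded} are unchanged. \hfill $\Box$

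\section{An obstruction}

This section is devoted to the proof of the following theorem.

\begin{thm}
\label{obstruction}
Let $(X,\mu,T)$ be tempered, and let $X=B_0\sqcup B_1$ be a Borel partition. Then, $T$ is $h$-coded for only finitely many $h$.
\end{thm}

Choose $\Omega\subset[0,1]^d$, $\alpha$ and $\lambda$ as in Section 2, with $\delta=10^{-4}$. After shrinking $\Omega$, we can assume that $\Omega=\Omega_0\sqcup\Omega_1$, where $\Omega_i\subset B_i$ is compact in $\bbr^d$, that the density of $\mu|_\Omega$ is bounded, and that $\mu(\Omega)>1-2\cdot10^{-4}$. The letter $C$ denotes constants which depend only on these data, and not on $h$.

For the rest of this section, assume that $h$ is large and that $T$ is $h$-coded by $(x,Y,p_0,p_1)$. We will reach a contradiction. Write $x_t:=T^tx$.

\medskip
\noindent\textbf{Marked times.} Let $G_i$ be the set of points of $\Omega_i$ at which $d\nu_i/d\mu\leq10$. We have
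\[
\nu_i(X\backslash\Omega_i)<5\mu(B_i\backslash\Omega_i)+10^{-3}<2\cdot10^{-3}.
\]
On the set where $d\nu_i/d\mu>10$, we have $\nu_i\leq2(\nu_i-5\mu|_{B_i})^+$. Hence, $\nu_i(X\backslash G_i)<4\cdot10^{-3}$.

Call an index $n<N$ \emph{good} if $x_{nh+Y_n+p_i}\in G_i$ for both $i=0$ and $i=1$. The expected proportion of indices that are not good is less than $0.008$. By Markov's inequality,
\begin{equation}
\label{mostly good}
\bbp(\textrm{at least $0.98N$ indices are good})\geq\tfrac12 .
\end{equation}
The random set of \emph{marked times} is
\[
V:=\{nh+Y_n+p_i:\textrm{$n$ is good},\ i=0,1\}\subset[0,L).
\]
If $t\in V$, then $x_t\in\Omega$. For every $t$ and every Borel set $E\subset\Omega$,
\begin{equation}
\label{density}
\bbp(t\in V,\ x_t\in E)\leq N\nu_0(E\cap G_0)+N\nu_1(E\cap G_1)\leq CN|E|.
\end{equation}

For $-\log_2K\leq i\leq m$, divide $[0,L)$ into consecutive intervals of length $2^ibh$. We call them the \emph{dyadic intervals of level $i$}. The lengths are integers since $K$ divides $bh$. Intervals of level $i\geq0$ are called \emph{nodes}. A node is a \emph{leaf} if $i=0$, and is \emph{inner} otherwise. A node $I$ consists of $K$ dyadic intervals of length $|I|/K$, which we call its \emph{pieces}. If $I$ has level $i$, the letters $Y_n$ with $nh\in I$ form a word $Y_I\in\clc_i$.

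A leaf is \emph{rich} if at least $0.9b$ of its $b$ indices are good. On the event in Eq. \ref{mostly good}, at least $\frac45$ of the leaves are rich. From now on, we consider only outcomes in this event.

Let $\tau(t)$ be the least marked time $\geq t$, or $\max V$ if there is none. For a dyadic interval $J=[t,t')$, set $\tau_J:=\tau(t)$ and
\[
A(J):=DT^{\tau(t')-\tau(t)}(x_{\tau(t)}),\qquad\varphi_\theta(J):=\varphi\big(e^{-\theta|J|}A(J)\big).
\]
The parameter $\theta$ ranges over $\Theta:=\{5sK^{-3}:s=0,1,\dots,Kd\}$. By Eq. \ref{cocycle}, $A$ is multiplicative under subdivision, and so $\varphi_\theta$ is subadditive. Call $J$ \emph{empty} if $J\cap V=\emptyset$, i.e. if $\tau_J\notin J$. An inner node $I$ is \emph{regular} if none of its pieces is empty, and
\begin{equation}
\label{defect}
\sum_{J\textrm{ a piece of }I}\varphi_\theta(J)-\varphi_\theta(I)\leq\frac{|I|}{K^4}\qquad\textrm{for every }\theta\in\Theta.
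\end{equation}
An inner node which is neither empty nor regular is \emph{exceptional}. The inner nodes have total length $mL$. The next lemma bounds the share of the exceptional ones independently of the number of levels.

\begin{lmma}
\label{packing}
The sum of the lengths of the exceptional nodes is at most $CK^6L$.
\end{lmma}
\noindent\textit{Proof.} Suppose that $I$ is non-empty and has an empty piece. This piece lies in a maximal empty dyadic interval $J$, and we have $J\subset I$ and $|I|\leq K|J|$. For a given $J$, the lengths of all such $I$ add up to at most $2K|J|$. The maximal empty intervals are disjoint. Thus, these nodes contribute at most $2KL$.

Fix $\theta\in\Theta$, and let $\Phi_i$ be the sum of $\varphi_\theta(J)$ over the intervals of level $i$. Since $\theta\geq0$ and $\|DT^t\|\leq e^{\lambda t}$, we have $0\leq\Phi_i\leq d\lambda L$. The left side of Eq. \ref{defect} is non-negative, and its sum over all the inner nodes is
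\[
\sum_{i=1}^m(\Phi_{i-\log_2K}-\Phi_i)\leq d\lambda L\log_2K.
\]
Hence, the nodes that violate Eq. \ref{defect} for this $\theta$ have total length at most $d\lambda LK^4\log_2K$. Sum over the $Kd+1$ values of $\theta$. \hfill $\Box$

\medskip
Let $I$ be regular, and set $\ell:=|I|/K$ and $\gamma:=|I|/K^4$. The $Kd+1$ numbers $\theta\ell$, $\theta\in\Theta$, are $5\gamma$ apart. The matrices $A(J)$ of the pieces of $I$ have $Kd$ singular values in all. Therefore, there is $\theta\in\Theta$ for which none of the matrices $e^{-\theta\ell}A(J)$ has a singular value in $[e^{-2\gamma},e^{2\gamma}]$. Let $\theta_I$ be the least such $\theta$. (A threshold is chosen in a similar way in \cite{OpenAI}.) For $\theta=\theta_I$, these $K$ matrices satisfy the hypotheses of Lemma \ref{blocks}.

\medskip
\noindent\textbf{Conditioning.} Consider the following record of an outcome:
\begin{enumerate}
\item[(1)] the pair $(p_0,p_1)$ and the set of rich leaves,
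\item[(2)] the values of $\tau$ at the $K2^m+1$ endpoints of the dyadic intervals, and
\item[(3)] the set of regular nodes $I$, together with the numbers $\theta_I$.
\end{enumerate}
Set $\Delta:=K2^m\log L$. By Eq. \ref{parameters}, $\Delta\leq Cm^32^m$ and $b\geq3^m$. Hence,
\begin{equation}
\label{negligible}
\Delta/b\to0\quad\textrm{as }h\to\infty.
\end{equation}
There are at most $e^{C\Delta}$ records. So there is a subevent of the event in Eq. \ref{mostly good}, of probability at least $e^{-C\Delta}$, on which the record is constant. \emph{For the rest of this section, all probabilities and entropies are conditioned on this subevent.} The times $\tau_J$, and the sets of empty, regular and exceptional nodes, are now deterministic. Before conditioning, each $Y_I$ was uniform and Eq. \ref{density} held. Hence, for every node $I$ of level $i$, every dyadic interval $J$ and every Borel set $E\subset\Omega$,
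\begin{equation}
\label{conditioned}
\Ent(Y_I)\geq\log\#\clc_i-C\Delta,\qquad\bbp(x_{\tau_J}\in E)\leq e^{C\Delta}|E|.
\end{equation}

For $\rho>0$, fix a partition of $\bbr^d$ into a grid of cubes of diameter $\rho$, and call them $\rho$-cubes. Set $\Lambda:=(\lambda+1)/\alpha$. For a node $I$ with pieces of length $\ell$, let $Z_I$ be the list of the $e^{-4\Lambda\ell}$-cubes containing the points $x_{\tau_J}$, where $J$ runs over the non-empty pieces of $I$. If $I$ has level $i$, set
\[
\iota(I):=\log\#\clc_i-\Ent(Y_I|Z_I).
\]
Then, $0\leq\iota(I)\leq\log\#\clc_i$. This number measures what the coarse orbit reveals about the word $Y_I$.

\begin{lmma}
\label{leaves}
If $I$ is a rich leaf, then $\iota(I)\geq b/25$.
\end{lmma}
\noindent\textit{Proof.} Let $J$ be a non-empty piece of $I$, and let $t\in J$ with $t\geq\tau_J$. Consider the points $T^{t-\tau_J}y$ that lie in $\Omega$, where $y\in\Omega$ runs over the cube that $Z_I$ assigns to $J$. By Eq. \ref{lipschitz}, they form a set of diameter at most $e^{-3\Lambda\ell}$. For large $h$, this set cannot meet both $\Omega_0$ and $\Omega_1$. Put $c_t:=1$ if it meets $\Omega_1$, and put $c_t:=0$ for all the other $t\in I$. The sequence $(c_t)$ is a function of $Z_I$. If $t$ is marked and $x_t\in\Omega_i$, then $c_t=i$. Thus, for every good index $n$ of $I$, the letter $Y_n$ belongs to
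\[
\Sigma_n:=\{a\in\{0,\dots,\tfrac h2-1\}:c_{nh+a+p_0}=0,\ c_{nh+a+p_1}=1\}.
\]
The sets $\Sigma_n$ and $\Sigma_n+p_1-p_0$ are disjoint, and lie in an interval of length $\frac h2+\frac h4$. Hence, $\Sigma_n$ contains at most $\frac34$ of the alphabet. By Hoeffding's inequality, the proportion of the words of $\clc_0$ that have at least $0.9b$ letters in the corresponding sets $\Sigma_n$ is at most $e^{-2(0.15)^2b}\leq e^{-b/25}$. Given $Z_I$, the word $Y_I$ is one of these words. The result follows. \hfill $\Box$

\medskip
\noindent\textbf{Regular nodes.} Fix a regular node $I$, with pieces $J_0,\dots,J_{K-1}$ of length $\ell$. Set
\[
t_j:=\tau_{J_j},\qquad\theta:=\theta_I,\qquad\gamma:=\ell/K^3,\qquad\rho_j:=e^{-3\Lambda\ell+j\theta\ell}.
\]
Note that $0<t_{j+1}-t_j<2\ell$, and that $\gamma\to\infty$ as $h\to\infty$, uniformly in $I$. Since $K\theta\leq5d/K\leq1$, we have
\begin{equation}
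\label{scales}
e^{-4\Lambda\ell}\leq\rho_j\leq e^{-(2\Lambda+\lambda)\ell}\qquad(0\leq j<K).
\end{equation}
Let $\xi_j$ be the $\rho_j$-cube containing $x_{t_j}$. Write
\begin{gather*}
\xi':=(\xi_0,\dots,\xi_{K/2-1}),\qquad\xi'':=(\xi_{K/2},\dots,\xi_{K-1}),\\
\xi:=(\xi',\xi''),\qquad W:=(\xi_{K/2-2},\xi_{K/2-1}).
\end{gather*}
As $\Omega\subset[0,1]^d$, we have $\Ent(W)\leq C\ell$. We show that $\xi$ is very nearly a Markov chain of order two. The two estimates in the proof are finite time versions of the arguments of Ruelle (\cite{Ruelle}) and Ma\~n\'e (\cite{Mane}) for the two halves of the entropy formula.

\begin{ppsn}
\label{markov}
For a regular node, $\Inf(\xi';\xi''|W)\leq C\Delta$.
\end{ppsn}
\noindent\textit{Proof.} Let $\clx$ be the set of points $y\in X$ which lie in $\Omega$ at all the recorded times, and for which the matrices $e^{-\theta\ell}A(J_j)$, computed along the orbit of $y$, satisfy the hypotheses of Lemma \ref{blocks}. Then, $x\in\clx$ almost surely. We view each $\xi_j$ as a function on $\clx$.

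Let $z=(z_0,\dots,z_{K-1})$ be a value of $\xi$ on $\clx$. Let $\kappa_0$ be the number of values of $\xi_1$ on $\{\xi_0=z_0\}$. For $1\leq j\leq K-2$, let $\kappa_j$ be the number of values of $\xi_{j+1}$ on $\{\xi_{j-1}=z_{j-1},\ \xi_j=z_j\}$. We claim that
\begin{equation}
\label{cylinder}
\bbp(\xi=z)\leq\frac{e^{C\Delta}\rho_0^d}{\kappa_0\kappa_1\cdots\kappa_{K-2}}.
\end{equation}

Fix $y_*\in\clx$ with $\xi(y_*)=z$. Let $A_j$ be the matrix $e^{-\theta\ell}A(J_j)$ computed at $y_*$, and let $k,E_j,U_j,R_j,S_j$ be given by Lemma \ref{blocks}. Set $\delta_0:=e^{\varphi(A_0)}$, and $\delta_j:=|\det U_j|$ for $j\geq1$. For $y\in\clx$, put
\[
v_j(y):=\rho_j^{-1}(T^{t_j}y-T^{t_j}y_*).
\]
Suppose that $j\leq K-2$ and $\xi_j(y)=\xi_j(y')=z_j$. Then, $v_j(y)$ and $v_j(y')$ lie in the unit ball. By Eq. \ref{linearisation} and Eq. \ref{scales},
\begin{equation}
\label{almost linear}
\big|v_{j+1}(y)-v_{j+1}(y')-A_j\big(v_j(y)-v_j(y')\big)\big|\leq\epsilon|v_j(y)-v_j(y')|,
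\end{equation}
where $\epsilon:=e^{2\lambda\ell}e^{-2\alpha\Lambda\ell}=e^{-2\ell}\leq e^{-4\gamma}$.

\smallskip
\emph{Step 1: $\kappa_j\leq C\delta_j$.} It suffices to cover the relevant vectors $v_{j+1}(y)$ by $C\delta_j$ unit balls. We use Eq. \ref{almost linear} with $y'=y_*$. For $j=0$, these vectors are within $\epsilon$ of the image of the unit ball under $A_0$, and the bound is clear.

Let $j\geq1$, and suppose that $\xi_{j-1}(y)=z_{j-1}$ and $\xi_j(y)=z_j$. Write $v_j(y)=(u,s)\in E_j\oplus E_j^\perp$. Eq. \ref{almost linear} for $j-1$ gives $|s|\leq\|S_{j-1}\|+\epsilon\leq2de^{-\gamma}$. Therefore, $|u+U_j^{-1}R_js|\leq1+2d^2$. Now,
\[
A_j(u,s)=\big(U_j(u+U_j^{-1}R_js),\,S_js\big).
\]
Thus, $v_{j+1}(y)$ is within distance $1$ of the image under $U_j$ of a ball of radius $1+2d^2$. All the singular values of $U_j$ exceed $1$, so this image is covered by $C\delta_j$ unit balls. This proves Step 1.

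\smallskip
\emph{Step 2: the set $F:=\{v_0(y):y\in\clx,\ \xi(y)=z\}$ satisfies}
\[
|F|\leq C^K(\delta_0\cdots\delta_{K-2})^{-1}.
\]
This is clear if $k=0$, so let $k\geq1$. Let $E$ be the span of the $k$ right singular vectors of $A_0$ with singular values greater than $1$. For $u\in E$, we have $|A_0u|\geq e^{2\gamma}|u|$, while the component of $A_0u$ in $E_1^\perp$ has length at most $\|S_0\||u|\leq|u|/8$. Let $\widehat U_0:E\to E_1$ be $A_0$ followed by the orthogonal projection onto $E_1$. Then, $|\widehat U_0u|\geq\frac34|A_0u|$, and hence $|\det\widehat U_0|\geq2^{-k}\delta_0$. For $j\geq1$, set $\widehat U_j:=U_j$.

Suppose that $\xi(y)=\xi(y')=z$ and $u_0:=v_0(y)-v_0(y')\in E$. For $j\geq1$, write $v_j(y)-v_j(y')=(u_j,s_j)\in E_j\oplus E_j^\perp$. We show by induction that, for $0\leq j\leq K-2$,
\begin{equation}
\label{cone}
|\widehat U_j^{-1}u_{j+1}|\geq\tfrac12|u_j|,\qquad|s_{j+1}|\leq e^{-2\gamma}|u_{j+1}|.
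\end{equation}
For $j=0$, Eq. \ref{almost linear} gives $|u_1-\widehat U_0u_0|\leq\epsilon|u_0|$ and $|s_1|\leq\frac14|u_0|$. In particular, $|u_1|\geq\frac12e^{2\gamma}|u_0|$, and both inequalities follow. Let $j\geq1$, and assume that $|s_j|\leq e^{-2\gamma}|u_j|$. Then,
\[
|U_j^{-1}u_{j+1}-u_j|\leq\|U_j^{-1}R_j\||s_j|+2\epsilon|u_j|\leq(de^{-\gamma}+2\epsilon)|u_j|\leq\tfrac12|u_j|.
\]
This gives the first inequality. As $\|U_j^{-1}\|\leq\frac12$, it also gives $|u_{j+1}|\geq|u_j|$. Finally,
\[
|s_{j+1}|\leq(de^{-3\gamma}+2\epsilon)|u_j|\leq e^{-2\gamma}|u_{j+1}|.
\]
This proves Eq. \ref{cone}.

Let $F_0$ be the intersection of $F$ with a translate of $E$. For $j\geq1$, let $F_j\subset E_j$ be the set of the $E_j$-components of the vectors $v_j(y)$ with $v_0(y)\in F_0$. By Eq. \ref{cone}, $F_j$ is the image of $\widehat U_j^{-1}F_{j+1}$ under a $2$-Lipschitz map. Hence, for $k$-dimensional measure,
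\[
|F_j|\leq2^k|\det\widehat U_j|^{-1}|F_{j+1}|.
\]
As $F_{K-1}$ lies in the unit ball, $|F_0|\leq C^K(\delta_0\cdots\delta_{K-2})^{-1}$. The set $F$ is measurable and lies in the unit ball, so Step 2 follows from Fubini's theorem.

\smallskip
By Eq. \ref{conditioned}, $\bbp(\xi=z)\leq e^{C\Delta}\rho_0^d|F|$. Since $K\leq\Delta$, the two steps prove Eq. \ref{cylinder}. Take logarithms in Eq. \ref{cylinder}, and average over $z$. The variable $\xi_0$ takes at most $C\rho_0^{-d}$ values, and an entropy is at most the logarithm of the number of values. Therefore,
\[
\Ent(\xi)\geq\Ent(\xi_0)+\Ent(\xi_1|\xi_0)+\sum_{j=2}^{K-1}\Ent(\xi_j|\xi_{j-2},\xi_{j-1})-C\Delta.
\]
By the chain rule, the non-negative numbers
\[
\Ent(\xi_j|\xi_{j-2},\xi_{j-1})-\Ent(\xi_j|\xi_0,\dots,\xi_{j-1}),\qquad 2\leq j<K,
\]
add up to at most $C\Delta$. Their sum over $j\geq K/2$ is at least $\Ent(\xi''|W)-\Ent(\xi''|\xi')=\Inf(\xi';\xi''|W)$. \hfill $\Box$

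\begin{ppsn}
\label{recursion}
Let $I$ be a non-empty inner node with halves $I'$ and $I''$. Then,
\[
\iota(I')+\iota(I'')-\iota(I)\leq\begin{cases}
\dfrac{|I|}{r}+C\Delta&\textrm{if $I$ is exceptional},\\[3mm]
\dfrac{C|I|}{Kr}+C\Delta&\textrm{if $I$ is regular}.
\end{cases}
\]
\end{ppsn}
\noindent\textit{Proof.} Let $I$ have level $i+1$ and pieces of length $\ell$. Write $Y':=Y_{I'}$ and $Y'':=Y_{I''}$. We use repeatedly the inequality $\Ent(P|Q)\leq\Ent(P|Q')+\Ent(Q'|Q)$.

The lists $Z_{I'}$ and $Z_{I''}$ consist of $e^{-2\Lambda\ell}$-cubes. A non-empty piece $J'$ of $I'$ or $I''$ is half of a piece $J$ of $I$, and $0\leq\tau_{J'}-\tau_J<\ell$. Suppose that $x_{\tau_J}$ is known to lie in a given cube of diameter at most $e^{-(2\Lambda+\lambda)\ell}$. By Eq. \ref{lipschitz}, this leaves at most $C$ possibilities for the $e^{-2\Lambda\ell}$-cube containing $x_{\tau_{J'}}$. Hence, $\Ent(Z_{I'},Z_{I''}|Z_I)\leq CK$, and
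\[
\Ent(Y_I|Z_I)\leq\Ent(Y'|Z_{I'})+\Ent(Y''|Z_{I''})+CK.
\]
Together with Eq. \ref{one step}, this proves the first bound.

Suppose that $I$ is regular. By Eq. \ref{scales}, the same counting shows that $\Ent(\xi|Z_I)$, $\Ent(Z_{I'}|\xi')$ and $\Ent(Z_{I''}|\xi'')$ are at most $CK$. Since $W$ is a function of $\xi$,
\begin{align*}
\Inf(Y';Y''|W)&\leq\Inf(Y',\xi';Y'',\xi''|W)\\
&=\Inf(\xi';\xi''|W)+\Ent(Y'|\xi',W)+\Ent(Y''|\xi'',W)-\Ent(Y_I|\xi)\\
&\leq C\Delta+\Ent(Y'|\xi')+\Ent(Y''|\xi'')-\Ent(Y_I|\xi)\quad(\textrm{by Prop. \ref{markov}})\\
&\leq C\Delta+\Ent(Y'|Z_{I'})+\Ent(Y''|Z_{I''})-\Ent(Y_I|Z_I)\\
&=C\Delta+\log q_i+\iota(I)-\iota(I')-\iota(I'')\quad(\textrm{by Eq. \ref{one step}}).
\end{align*}
On the other hand, Eq. \ref{conditioned} and the bound $\Ent(W)\leq C\ell$ show that $\Ent(Y'|W)$ and $\Ent(Y''|W)$ are at least $\log\#\clc_i-C\Delta-C\ell$. By Lemma \ref{expander},
\[
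\Inf(Y';Y''|W)\geq\log q_i-\frac{C\ell}{r}-C\Delta.
\]
Comparing the two estimates gives the second bound. \hfill $\Box$

\medskip
\noindent\textit{Proof of Thm. \ref{obstruction}.} Add the inequalities of Prop. \ref{recursion} over all the non-empty inner nodes. There are fewer than $2^m$ of them, and their total length is at most $mL$. Every ancestor of a rich leaf is non-empty, and $\iota\geq0$ on every node. Hence, the sum telescopes, and Lemmas \ref{packing} and \ref{leaves} give
\begin{align*}
\iota([0,L))&\geq\frac45\cdot2^m\cdot\frac b{25}-\frac{CK^6L}{r}-\frac{CmL}{Kr}-C2^m\Delta\\
&=N\Big(\frac4{125}-\frac C{h^2}-\frac Ch-\frac{C\Delta}{b}\Big)\quad(\textrm{by Eq. \ref{parameters}}).
\end{align*}
By Eq. \ref{negligible}, this exceeds $N/50$ for large $h$. But Eq. \ref{small rate} gives $\iota([0,L))\leq\log\#\clc_m\leq Ne^{-h/6}\log h$. This is a contradiction for all large $h$. \hfill $\Box$

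\section{Type $II_\infty$ and type $III$ examples}

We use the following known results. The survey \cite{DS} is a general reference for them.
\begin{enumerate}
\item[(A1)] Every ergodic transformation of type $III$ is orbit equivalent to the tail equivalence relation on $\{0,1\}^{\bbn}$, equipped with some ergodic, quasi-invariant probability measure (see \cite{KW}).
\item[(A2)] Any two ergodic transformations of type $II_\infty$ are orbit equivalent. An ergodic transformation whose associated flow is isomorphic to that of an ergodic type $III$ transformation $T_0$ is orbit equivalent to $T_0$ (\cite{Krieger}).
\item[(A3)] In each of the two groups in Thm. \ref{main1}, the conjugacy class of an ergodic transformation is weakly dense (\cite{CK}).
\end{enumerate}
Recall that the associated flow is the translation action of $\bbr$ on the invariant functions of the Maharam extension. It is unchanged if an ergodic equivalence relation is restricted to a set of positive measure. It is also unchanged if the relation is multiplied by an ergodic probability preserving one, because the invariant functions do not depend on the new coordinate.

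Our examples are Kakutani towers over an adding machine, written in the usual cutting and stacking coordinates. Define heights $a_k$ and finite sets $Q_k\subset\bbz$ as follows. Set $a_0:=1$.
\begin{enumerate}
\item[(1)] If $k$ is odd, set $Q_k:=\{0,a_{k-1}\}$ and $a_k:=2a_{k-1}$.
\item[(2)] If $k$ is even, choose a power of two $h=h_k\geq4a_{k-1}$. Let $N$, $L$ and $\clc_m$ correspond to $h$, and list the words of $\clc_m$ as $y^0,y^1,\dots$. Set
\[
Q_k:=\{jL+nh+y^j_n:0\leq j<\#\clc_m,\ 0\leq n<N\},\qquad a_k:=L\,\#\clc_m.
\]
\end{enumerate}
In both cases, the intervals $c+[0,a_{k-1})$, $c\in Q_k$, are disjoint subsets of $[0,a_k)$.

Let $\eta$ be a probability measure on $\{0,1\}^{\bbn}$ which is quasi-invariant and ergodic for the tail relation. Let $\eta_0$ be the measure on $\prod_{k\geq1}Q_k$ which is the product of $\eta$ on the odd coordinates and of the uniform measures on the even coordinates. It is again quasi-invariant and ergodic for the tail relation. Let $\eta_k$ be its marginal on the coordinates $j>k$. Set
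\[
X_k:=\{0,\dots,a_k-1\}\times\prod_{j>k}Q_j,
\]
and equip $X_k$ with the product of the counting measure and $\eta_k$. Embed $X_{k-1}$ in $X_k$ by
\[
(p,c_k,c_{k+1},\dots)\mapsto(p+c_k,c_{k+1},\dots).
\]
By quasi-invariance, these embeddings respect the measure classes. On $X:=\bigcup_kX_k$, define $T$ by $T(p,\omega):=(p+1,\omega)$ whenever $(p,\omega)\in X_k$ and $p<a_k-1$. Up to a null set, $T$ is a nonsingular bijection. Every orbit meets $X_0$, and the relation induced on $X_0$ is the tail relation. Hence, $T$ is ergodic, and its associated flow is that of the tail relation on $(\{0,1\}^{\bbn},\eta)$. We denote $T$ by $T_\eta$.

\begin{ppsn}
\label{examples are coded}
Let $\mu$ be a probability measure in the measure class of $X$, and let $X=B_0\sqcup B_1$ with $\mu(B_0)=\mu(B_1)=\frac12$. Then, $T_\eta$ is $h_k$-coded relative to $(\mu,B_0,B_1)$ for all large even $k$.
\end{ppsn}
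\noindent\textit{Proof.} By approximation in $L^1$, we can choose an index $k_0$, a probability measure $\mu'$ on $X_{k_0}$, and a partition $X_{k_0}=B_0'\sqcup B_1'$ with the following properties. The density of $\mu'$ and the sets $B_i'$ depend on finitely many coordinates, and
\begin{equation}
\label{approximation}
\big\|\mu'|_{B_i'}-\mu|_{B_i}\big\|<10^{-4}\qquad(i=0,1).
\end{equation}

Let $k$ be even and larger than the indices of these coordinates. Write the points of $X_{k-1}$ as $(p,c,\omega)$, where $c\in Q_k$ and $\omega\in\prod_{j>k}Q_j$. Under $\mu'$, the coordinate $c$ is uniform and independent of $(p,\omega)$. Membership in $B_i'$ depends only on $p$. As $k\to\infty$, the $\sigma$-algebras generated by $\omega$ decrease to the tail $\sigma$-algebra, which is trivial by ergodicity. By the reverse martingale theorem,
\begin{equation}
\label{both colours}
\int\mu'(B_0'|\omega)\,\mu'(B_1'|\omega)\,d\mu'\to\mu'(B_0')\mu'(B_1')>\tfrac15 .
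\end{equation}

Choose $\omega$ according to its law under $\mu'$. Given $\omega$, choose $p_0$ and $p_1$ independently, each with the conditional law of $p$. Note that $p_i<a_{k-1}\leq h/4$, where $h=h_k$. Independently of these choices, choose $Y=y^j$ uniformly in $\clc_m$. Set $x:=(jL,\omega)\in X_k$. The law of $x$ is absolutely continuous. In the coordinates of $X_{k-1}$,
\[
T^{nh+Y_n+p_i}x=(p_i,\ jL+nh+y^j_n,\ \omega).
\]
If $n<N$ is uniform and independent of everything else, the middle coordinate is uniform on $Q_k$. So this point has law $\mu'$.

Now condition on the event that, for both $i$, this point lies in $B_i'$. The event depends only on $(p_0,p_1)$, so $Y$ and $n$ remain uniform. By Eq. \ref{both colours}, its probability exceeds $\frac15$ for large $k$. Therefore, after conditioning, $\nu_i\leq5\mu'|_{B_i'}$. By Eq. \ref{approximation}, $\|(\nu_i-5\mu|_{B_i})^+\|<10^{-3}$. \hfill $\Box$

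\medskip
\noindent\textit{Proof of Thm. \ref{main}.} Suppose that $T_\eta$ is a factor of a smooth system. By Prop. \ref{examples are coded} and Lemma \ref{permanence}, this smooth system is $h$-coded for infinitely many $h$, relative to a fixed measure and a fixed partition. This contradicts Prop. \ref{smooth is tempered} and Thm. \ref{obstruction}. It remains to choose $\eta$.

If $T_0$ is of type $III$, take the measure $\eta$ given by (A1). Then, $T_\eta$ and $T_0$ have the same associated flow, and they are orbit equivalent by (A2).

If $T_0$ is of type $II_\infty$, let $\eta$ be the uniform product measure. Divide the measure on $X_k$ by $\#Q_1\cdots\#Q_k$. The resulting measures are compatible with the embeddings, and define a $\sigma$-finite invariant measure for which $T_\eta$ is a rank one transformation. The mass of $X_k$ is unchanged at an odd step, and is multiplied by $h_k/a_{k-1}\geq4$ at an even step. Thus, $T_\eta$ is of type $II_\infty$, and it is orbit equivalent to $T_0$ by (A2). \hfill $\Box$

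\medskip
\noindent\textit{Proof of Thm. \ref{main1}.} Fix a probability measure $\mu$ equivalent to the Lebesgue measure, and a partition $\bbr=B_0\sqcup B_1$ into sets of $\mu$-measure $\frac12$. Let $\mathcal{O}_n$ be the set of the elements of $\mathbb{G}$ that are $h$-coded for some $h\geq n$. By Lemma \ref{permanence}, $\mathcal{O}_n$ is open.

Realise the type $II_\infty$ example above as a Lebesgue measure preserving transformation of $\bbr$. Prop. \ref{examples are coded} applies to every equivalent probability measure and to every partition into halves. Hence, $\mathcal{O}_n$ contains the whole conjugacy class of this example, and is dense by (A3). An element of the dense $G_\delta$ set $\bigcap_n\mathcal{O}_n$ is $h$-coded for infinitely many $h$. By Lemma \ref{permanence}, Prop. \ref{smooth is tempered} and Thm. \ref{obstruction}, it is not a factor of any smooth system. \hfill $\Box$

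\end{document}
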